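\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\Proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}
\def\H{{\cal H}}
\def\Y{{\cal Y}}
\def\Z{\mathbb Z}

\title{\bf Imaginary Roots and the Yang-Baxter Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the self-adjointness of the Yang-Baxter basis from finite Weyl groups to the Weyl group of any generalized Cartan matrix, with unequal parameters. The adjoint basis again consists of ordered products indexed by roots, but these products are infinite, and the imaginary roots contribute nontrivial factors. We compute these factors in closed form in all affine types. We also show that no extension to all Coxeter groups is possible: the generic Hecke algebra of type $H_3$ has no Yang-Baxter basis.
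\end{abstract}

\section{Introduction}

In Yang's treatment of particles with a delta interaction \cite{Y}, a permutation $\mu$ is represented by an ordered product $Y_\mu$ of two-body operators, one for each inversion. These products make sense in the Hecke algebra of the symmetric group, of which they form a basis. Lascoux, Leclerc and Thibon \cite[Theorem 5.1]{LLT} proved that this basis is self-adjoint: for a natural form,
$$\langle Y_\mu,Y_\nu\rangle\neq0\quad\hbox{exactly when}\quad\nu=\omega\mu\ ,$$
where $\omega$ is the longest permutation. Thus the adjoint of a product over inversions is a product over non-inversions. Nakasuji and Naruse \cite{NN} obtained the same result for all finite Weyl groups and applied it to Casselman's problem. The geometric counterpart is the duality of motivic Chern classes of Schubert cells \cite{AMSS}.

For an infinite Weyl group $W$, the elements $Y_w$ are still defined (see \cite{He} for the corresponding intertwiners), and they have a dual basis by triangularity. But there is no $\omega$, and as far as we know no form of self-adjointness has been established. One might expect the adjoint of $Y_w$ to be the infinite product of Yang-Baxter factors over the real roots which are not inversions of $w$. This already fails for the infinite dihedral group.

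We show that it becomes true when the imaginary roots are included. To each ray of positive roots we attach a factor $R_\gamma$. For real roots it is the usual one. For imaginary roots it is computed from the real factors by a recursion which does not involve the form. If $Y_{-w}$ is the suitably normalized product over the complement of the inversion set of $w$, then
$$\langle Y_v,Y_{-w}\rangle=\delta_{v,w}$$
for every generalized Cartan matrix and all parameters (Theorem \ref{MAIN}). No imaginary factor can be omitted or changed. In affine type, they are explicit products in the Bernstein generators (Theorem \ref{AFF}). In indefinite type we have the recursion but no product formula; such a formula would contain the root multiplicities.

Since the matrix has to be crystallographic, it is natural to ask for a statement covering all Coxeter groups. We prove that there is none, by showing that the Yang-Baxter equations of type $H_3$ have no solution, even with unrelated spectral parameters (Theorem \ref{H3}). We do not determine which infinite noncrystallographic groups admit solutions.

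Several ideas come from elsewhere. Factorization along walls is taken from Kontsevich and Soibelman \cite{KS}, and formula (\ref{COV}) is modelled on the mutation invariance of scattering diagrams \cite{GHKK}. Imaginary root factors are familiar from universal $R$-matrices \cite{KT}. A one-dimensional character sends ours to Macdonald's correction factor \cite{Ma}, and our recursion is a noncommutative version of the one found for that factor by Muthiah, Pusk\'as and Whitehead \cite{MPW}. In affine type, infinite products of real factors are the asymptotically free solutions of Cherednik's quantum KZ equations \cite{Ch1}, and the gauge transformation (\ref{GAUGE}) is in the spirit of their bispectrality \cite{MS}. For restrictions on braid relations among operators acting on the reflection representation, compare \cite{Gu}.

Sections \ref{ROOTS} and \ref{BASES} set up the notation and define the infinite products. Orthogonality is proved in Section \ref{ORTHO}, the affine factors are computed in Section \ref{EXPL}, and Section \ref{NONCR} deals with $H_3$.

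\section{Root systems and Hecke algebras}\label{ROOTS}

Let $(c_{ij})$ be a generalized Cartan matrix, symmetrizable or not. Its Weyl group $W$ acts on $Q=\bigoplus\Z\alpha_i$ by $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$. We write $Q^+$ for the positive cone, $|\gamma|$ for the height, $\Phi^+$ for the set of positive real roots, and $I(w)=\Phi^+\cap w(-\Phi^+)$. A vector is {\it primitive} if it is indivisible in $Q$. Let $V={\rm Hom}(Q,\mathbb R)$, and let $C$ be the chamber where all $x(\alpha_i)$ are positive.

We need two facts about imaginary roots. The positive ones are the $W$-conjugates of the nonzero $\gamma\in Q^+$ with connected support such that $|s_i\gamma|\ge|\gamma|$ for all $i$ \cite[Theorem 5.4]{Kac}. And one has the denominator identity
\begin{equation}\label{DEN}
\sum_{w\in W}\ \prod_{\beta\in I(w)}(-z^\beta)=\prod_{\gamma>0}(1-z^\gamma)^{m_\gamma}\ ,
\end{equation}
where $\gamma$ runs over all positive roots and $m_\gamma>0$ (\cite[10.4]{Kac}, and \cite[Chap.~VIII]{Ku} in the nonsymmetrizable case).

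Let $K=\Z[q_i^{\pm1}]$, with $q_i=q_j$ when $s_i$ and $s_j$ are conjugate. Put $a_i=q_i-q_i^{-1}$ and $a_{w\alpha_i}=a_i$. The Hecke algebra $\H$ is generated by the $T_i$, subject to the braid relations and to $T_i^2=a_iT_i+1$. It has the trace $\tau(T_w)=\delta_{w,1}$, the linear anti-automorphism $T_w^*=T_{w^{-1}}$, and the involution $\bar q_i=q_i^{-1}$, $\bar T_i=T_i^{-1}$. We set
$$\varphi(h)=\bar h^*\ ,\qquad (f,g)=\tau(fg^*)\ ,\qquad\langle f,g\rangle=\tau(f\varphi(g))=(f,\bar g)\ .$$
The $T_w$ are orthonormal for $(\ ,\ )$.

For a word $w=s_{i_1}\cdots s_{i_r}$, put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. If $x\in V$ vanishes on no $\beta_j$, let
$$T_w^x=T_{i_1}^{\epsilon_1}\cdots T_{i_r}^{\epsilon_r}\ ,\qquad\epsilon_j=-{\rm sign}\,x(\beta_j)\ .$$
These are Dyer's Mikado braids (see \cite{Go}). They do not depend on the word, even in the braid group. Indeed, a factor $s_is_i$ receives opposite exponents. Along one side of a braid relation the sign changes at most once, and the other side carries the reversed sequence of signs. Clearly,
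\begin{equation}\label{COC}
T^x_{vw}=T^x_v\,T_w^{v^{-1}x}\ ,\qquad\overline{T^x_w}=T_w^{-x}\ ,\qquad T_w^x=T_w\quad(x\in wC)\ .
\end{equation}
If $\beta=u\alpha_i$ is the only element of $\Phi^+$ on which $x$ vanishes, set
$$B_\beta^x=T_u^x\,T_i^{-1}\,(T_u^x)^{-1}\ .$$
By (\ref{COC}), this is $T_{s_\beta}^{x'}$ for $x'$ close to $x$ with $x'(\beta)>0$. So it is independent of $u$, and it is a product of $\ell(s_\beta)<2|\beta|$ elements $T_j^{\pm1}$.

\section{Yang-Baxter bases and infinite products}\label{BASES}

We work in the ring $\widehat\H$ of formal series $\sum_{\gamma\in Q^+}h_\gamma z^\gamma$, $h_\gamma\in\H$. The variables $z^\gamma$ are central and are fixed by $*$ and by the bar. The elementary factors
$$Y_i(u)=T_i+\frac{a_iu}{1-u}$$
satisfy
$$\overline{Y_i(u)}=Y_i(u^{-1})\ ,\qquad Y_i(u)Y_i(u^{-1})=n_i(u):=1-\frac{a_i^2u}{(1-u)^2}\ .$$
By the Yang-Baxter equations of rank two (\cite{Ch1}, \cite[Section 5]{Lu}), the element
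$$Y_w=Y_{i_1}(z^{\beta_1})\cdots Y_{i_r}(z^{\beta_r})$$
is the same for all reduced words of $w$. We have $Y_w\varphi(Y_w)=n_w:=\prod_jn_{i_j}(z^{\beta_j})$. In type $A$, up to normalization, this is the basis of \cite{LLT}, with $z^{\alpha_i}=u_i/u_{i+1}$.

\begin{lemma}\label{BAND}
The coefficient of $z^\gamma$ in $Y_wT_w^{-1}$ is a sum of products of at most $|\gamma|$ parameters $a_i$ and at most $2|\gamma|$ elements $T_i^{\pm1}$.
\end{lemma}

\Proof With $w_j=s_{i_1}\cdots s_{i_j}$, one has
$$Y_wT_w^{-1}=\prod_{j=1}^r\Big(1+\frac{a_{i_j}z^{\beta_j}}{1-z^{\beta_j}}\,T_{w_{j-1}}T_{i_j}^{-1}T_{w_{j-1}}^{-1}\Big)\ .$$
The conjugate of $T_{i_j}^{-1}$ is $B^x_{\beta_j}$, for $x$ on the wall between $w_{j-1}C$ and $w_jC$. \cqfd

This suggests the following definition. Let $x\in V$ and $\xi\in C$ be {\it generic}, meaning that their coordinates are algebraically independent. Order the primitive vectors of $Q^+$ by increasing slope $\mu(\gamma)=x(\gamma)/\xi(\gamma)$. All products over such vectors are taken in this order. The point $x_\gamma=x-\mu(\gamma)\xi$ has kernel $\Z\gamma$ in $Q$. For a real root $\beta$, put
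\begin{equation}\label{REAL}
R_\beta=1+\frac{a_\beta z^\beta}{1-z^\beta}\,B_\beta^{x_\beta}\ .
\end{equation}
For the primitive imaginary roots $\gamma$, define $R_\gamma\in1+z^\gamma\H[[z^\gamma]]$ by the following condition, in which the product is over all primitive positive roots:
\begin{equation}\label{NORM}
\Big(\prod_\gamma R_\gamma\Big)^{-1}\ \hbox{has no term $z^\eta$ with $\eta$ an imaginary root.}
\end{equation}
This has a unique solution, since it expresses the coefficient of $z^\eta$ in the factor on the ray of $\eta$ in terms of coefficients of smaller height. Finally, let
$$\Y(x)=\prod_{x(\gamma)<0}R_\gamma\ .$$
For $x\in wC$ this product runs over $I(w)$. For $x\in-wC$ it runs over all the other primitive positive roots.

\section{Orthogonality}\label{ORTHO}

\begin{theorem}\label{MAIN}
Let $W$ be the Weyl group of any generalized Cartan matrix.

{\rm(i)} The factor $R_\gamma$ depends only on the point $x_\gamma$, and $\Y(x)$ does not depend on $\xi$. Moreover, $\Y(x)$ is constant on each chamber $\pm wC$, and equals $Y_wT_w^{-1}$ on $wC$.

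{\rm(ii)} Put $Y_{-w}=\Y(x)\,\bar T_w$ for $x\in-wC$. Then
$$\langle Y_v,Y_{-w}\rangle=\delta_{v,w}\qquad(v,w\in W)\ .$$

{\rm(iii)} Every imaginary factor is different from $1$, and no other choice of these factors satisfies {\rm(ii)}.
\end{theorem}

If $W$ is finite, then $-wC=w\omega C$ and $Y_{-w}=Y_{w\omega}T_\omega^{-1}$. The pairing in (ii) is then the coefficient of $T_\omega$ in $Y_v\,T_\omega\varphi(Y_{w\omega})T_\omega^{-1}$, and one recovers the theorems of \cite{LLT} and \cite{NN}.

We shall construct the dual basis first, and then factorize it.

\begin{lemma}\label{DUAL}
There are unique $Z_w\in\widehat\H$ with $(Y_v,Z_w)=\delta_{v,w}$. Setting $\Omega=Z_1$, one has $\Omega^*=\Omega$ and
\begin{equation}\label{ZW}
Z_w=\Omega\,\varphi(Y_w)^{-1}=\Omega\,Y_w/n_w\ ,\qquad T_v=\sum_w(Y_w,T_v)\,Z_w\ .
\end{equation}
\end{lemma}

\Proof The matrix $(Y_w,T_v)$ has the identity as constant term. By Lemma \ref{BAND}, its coefficient of $z^\gamma$ vanishes when $|\ell(v)-\ell(w)|>2|\gamma|$. The inverse matrix therefore exists and has the same property. This gives the $Z_w$ and the last formula.

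Let $vs_i>v$ and $\beta=v\alpha_i$. For every $u$, right multiplication by $T_i$ preserves the span of $Y_u$ and $Y_{us_i}$. Moreover, $Y_vY_i(z^{-\beta})-Y_{vs_i}$ and $Y_{vs_i}Y_i(z^{-\beta})$ are multiples of $Y_v$. Hence
$$(Y_u,Z_{vs_i}Y_i(z^{-\beta}))=(Y_uY_i(z^{-\beta}),Z_{vs_i})=\delta_{u,v}\ ,$$
that is, $Z_v=Z_{vs_i}Y_i(z^{-\beta})$. The first formula follows by induction. It gives
$$(Y_w,\Omega^*)=\tau(\Omega Y_w)=n_w\,(Y_1,Z_w)=\delta_{w,1}\ ,$$
so that $\Omega^*=\Omega$. \cqfd

Put $\Theta=\bar\Omega$. We let $W$ act on the variables $z^\gamma$ only.

\begin{lemma}\label{MUT}
Let $s=s_i$, $\alpha=\alpha_i$. There is a series $U$, supported on $Q^+\cap sQ^+$, such that
$$\Theta=Y_i(z^\alpha)\,U=s(U)\,Y_i(z^\alpha)\ .$$
\end{lemma}

\Proof The coefficient of $T_v$ in $Z_s$ is that of $Y_s$ in $T_v$. It is a rational function of $z$, so $s(Z_s)$ is defined coefficient by coefficient. Now $Y_i(z^\alpha)s(Y_w)$ equals $Y_{sw}$ if $sw>w$, and $n_sY_{sw}$ if $sw<w$. As $Z_s=\Omega Y_i(z^\alpha)/n_s$, we get $\tau(Z_s\,s(Y_w))=\delta_{w,s}$. Applying $s$ gives $\tau(Y_w\,s(Z_s))=\delta_{w,s}$, whence
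\begin{equation}\label{SZ}
s(Z_s)=Z_s^*\ .
\end{equation}

Let ${\cal R}$ be obtained from $K[Q]$ by inverting the $1-z^\beta$, $\beta\in\Phi^+\setminus\{\alpha\}$. This ring is stable under $s$ and under $f\mapsto(s(f)-f)/(1-z^\alpha)$. We claim that $(T_v,Z_s)\in{\cal R}$. By induction on $\ell(v)$, it suffices to find an element of $T_v+\sum_{\ell(u)<\ell(v)}{\cal R}T_u$ whose pairing with $Z_s$ is $0$ or $1$. If $sv>v$, take $Y_v$. If $v=sw>w$, take
$$Y_v-\frac{a_iz^\alpha}{1-z^\alpha}\,Y_w=T_i\,s(Y_w)+a_iz^\alpha\,\frac{s(Y_w)-Y_w}{1-z^\alpha}\ .$$

Since $s$ permutes $\Phi^+\setminus\{\alpha\}$, it acts term by term on the expansions of elements of ${\cal R}$. So (\ref{SZ}) holds term by term, and $Z_s$ is supported on $Q^+\cap sQ^+$. Take $U=\varphi(Z_s)$. Then $\Theta=Y_i(z^\alpha)U$ by (\ref{ZW}), and $\Theta=\Theta^*=s(U)Y_i(z^\alpha)$ by (\ref{SZ}). \cqfd

For any $x\in V$, a series $g$ with constant term $1$ is uniquely a product $g_-(x)\,g_0(x)\,g_+(x)$ of series with constant term $1$ whose other exponents satisfy $x(\gamma)<0$, $x(\gamma)=0$ and $x(\gamma)>0$ respectively. This is seen by induction on the height, which also shows that if $g$ is supported on a submonoid, so are its three factors. In the same way, for generic $(x,\xi)$, $g$ is uniquely an ordered product of series in the single variables $z^\gamma$, $\gamma$ primitive. Grouping factors, we obtain
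\begin{equation}\label{PROD}
\Theta=\prod_\gamma\Theta_0(x_\gamma)\ ,\qquad\Theta_-(x)=\prod_{x(\gamma)<0}\Theta_0(x_\gamma)\ .
\end{equation}
Since $\Theta^*=\Theta$, we also have $\Theta_+(x)=\Theta_-(-x)^*$ and $\Theta_0(-x)=\Theta_0(x)^*$.

\medskip\noindent{\it Proof of Theorem \ref{MAIN} --- \ } Suppose that $x(\alpha_i)<0$, and keep the notation of Lemma \ref{MUT}. Factorize $\Theta=(Y_i(z^\alpha)T_i^{-1})(T_iU)$ with respect to $x$, and $\Theta=(s(U)T_i)(T_i^{-1}Y_i(z^\alpha))$ with respect to $sx$. The factors of $T_iU$ are supported on $Q^+\cap sQ^+$, and comparison gives
$$\Theta_-(x)=Y_i(z^\alpha)\,s(\Theta_-(sx))\,T_i^{-1}\ ,\qquad\Theta_0(x)=T_i\,s(\Theta_0(sx))\,T_i^{-1}\ .$$
By induction, $\Theta_-(x)=Y_wT_w^{-1}$ and $\Theta_0(x)=1$ for $x\in wC$. Also,
\begin{equation}\label{COV}
\Theta_0(x)=T_u^x\;u(\Theta_0(u^{-1}x))\;(T_u^x)^{-1}
\end{equation}
whenever $x$ vanishes on no root of $I(u)$.

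Now let $x$ have kernel $\Z\gamma$, with $\gamma\in Q^+$ primitive. If $\gamma=\alpha_i$, then $\Theta_0(x)$ is the part of $\Theta$ supported on the multiples of $\alpha_i$. This is $Y_i(z^{\alpha_i})T_i^{-1}$ by Lemma \ref{MUT}. By (\ref{COV}), $\Theta_0(x)$ is therefore given by (\ref{REAL}) for every real root.

If $\gamma$ is not a root, we show by induction on $|\gamma|$ that $\Theta_0(x)=1$. Here no $x(\alpha_i)$ vanishes. If $s_i\gamma\notin Q^+$ for some $i$, the claim follows from the support of $\Theta_0(x)$. If $s_i\gamma\in Q^+$ is lower than $\gamma$, it follows from (\ref{COV}). Otherwise the support of $\gamma$ is a union $J\sqcup J'$ of two nonempty unlinked sets. Put $z^{\alpha_j}=0$ for $j\notin J\cup J'$. Then $Y_w$ becomes $Y_{u}Y_{u'}T_{v}$, where $w=uu'v$, $u\in W_J$, $u'\in W_{J'}$, and $v$ is minimal in its coset. The condition $\tau(Y_w\Omega)=\delta_{w,1}$ shows that $\Omega$ becomes the product of the series $\Omega$ of $W_J$ and $W_{J'}$. These commute, and neither has a term on the ray of $\gamma$. So $\Theta_0(x)=1$.

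Next, (\ref{ZW}) with $v=1$ reads
\begin{equation}\label{INV}
\Omega^{-1}=\sum_w\tau(Y_w)\,Y_w/n_w\ .
\end{equation}
The exponents in the term of index $w$ are sums of elements of $I(w)$. They are sent into $-Q^+$ by $w^{-1}$, so none of them is an imaginary root. Thus the product (\ref{PROD}) satisfies (\ref{NORM}), and
$$R_\gamma=\Theta_0(x_\gamma)\ ,\qquad\Y(x)=\Theta_-(x)\ .$$
For $x\in-wC$ we have $\Theta=\Theta_-(x)\,(Y_wT_w^{-1})^*$, and therefore
\begin{equation}\label{ZY}
\Theta_-(x)\,\bar T_w=\Theta\,(Y_w^*)^{-1}=\bar Z_w\ .
\end{equation}
This proves (i) and (ii). The uniqueness in (iii) follows from that of $Z_w$ and of ordered factorizations.

Finally, let $\chi$ send every $q_i$ and every $T_i$ to $q$, and put $t=q^2$. Apply $\chi$ to the last formula of (\ref{ZW}), multiply by $q^{\ell(v)}$, and sum over $v$. By Lemma \ref{BAND}, the coefficient of $z^\gamma$ in the term of index $(v,w)$ has order at least $\ell(v)+\ell(w)-3|\gamma|$ in $q$, so the sums may be exchanged. Computing $\chi(Y_w)^2/\chi(n_w)$, we find
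\begin{equation}\label{CHI}
\chi(\Omega)\sum_w\ \prod_{\beta\in I(w)}\frac{t-z^\beta}{1-tz^\beta}=\sum_wt^{\ell(w)}\ .
\end{equation}
Hence $\chi(\Omega)$ is regular at $t=0$, where it is the inverse of (\ref{DEN}). So $\chi(\bar R_\gamma)$ specializes to $\prod_{n\ge1}(1-z^{n\gamma})^{-m_{n\gamma}}\neq1$. \cqfd

Since $\chi(\bar R_\beta)=(1-tz^\beta)/(1-z^\beta)$ for real $\beta$, equation (\ref{CHI}) identifies the product of the imaginary $\chi(\bar R_\gamma)$ with the correction factor $\mathfrak m$ of \cite{MPW}.

\begin{corollary}
Every $h\in\widehat\H$ has the expansion $h=\sum_w\langle h,Y_{-w}\rangle\,Y_w$.
\end{corollary}

\begin{example}{\rm
Take two generators with $c_{01},c_{10}\le-2$, and $\mu(\alpha_1)<\mu(\alpha_0)$. Modulo $z^{2\alpha_0}$ and $z^{2\alpha_1}$,
$$\Theta=(1+a_1z^{\alpha_1}T_1^{-1})(1+hz^{\alpha_0+\alpha_1})(1+a_0z^{\alpha_0}T_0^{-1})\ ,$$
and (\ref{NORM}) gives $h=a_0a_1(T_1T_0)^{-1}$. Without the middle factor, the pairing with $Y_{s_0s_1}$ would be $-a_0a_1z^{\alpha_0+\alpha_1}$ instead of $0$.}
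\end{example}

\section{Explicit factors in affine type}\label{EXPL}

Assume that the matrix is affine, with primitive imaginary root $\delta$. Then $W=W_0\ltimes\Lambda$, where $W_0=\langle s_1,\ldots,s_l\rangle$ acts as a finite reflection group on $V_0=\{x:x(\delta)=0\}$. The translations $t\in\Lambda$ act by $t\xi=\xi+\xi(\delta)\lambda_t$, and the $\lambda_t$ form a lattice in $V_0$. Fix $x\in V_0$ with kernel $\Z\delta$. By (\ref{COC}), $t\mapsto X_t=T_t^x$ is a homomorphism.

For each mirror $h$ of $W_0$ in $V_0$, the real roots vanishing on $h$ form a system $\Phi_h$ of type $A_1^{(1)}$ or $A_2^{(2)}$. Let $\beta,\beta'$ be its simple roots, with $x(\beta)<0<x(\beta')$, and let $a,a'$ be their parameters. If $\beta$ is the long simple root of a system $A_2^{(2)}$, put $\check\beta=\beta/2$ and $b=0$. Otherwise put $\check\beta=\beta$ and $b=a$. Define $\check\beta'$ and $b'$ likewise, and set
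$$\delta_h=\check\beta+\check\beta'\ ,\qquad t_h=s_\beta s_{\beta'}\ ,\qquad D_{a,a'}(y)=1-\frac{y(a+a'y)(a'+ay)}{(1-y^2)^2}\ ,$$
$$\Xi_h=\prod_{n\ge1}D_{b,b'}(z^{(2n-1)\delta_h}t_h^{-1})^{-1}\,D_{a,a'}(z^{2n\delta_h}t_h^{-1})^{-1}\ \in K[\Lambda][[z^\delta]]\ .$$

\begin{theorem}\label{AFF}
The imaginary factor $R_\delta=\Theta_0(x)$ is the image of $\prod_h\Xi_h$ under $t\mapsto X_t$.
\end{theorem}

\Proof {\it Step 1: reduction to $K[\Lambda]$.} The series $\Xi_h$ depends on $x$ only through the side of $h$ on which it lies, and its definition is $W_0$-equivariant. So by (\ref{COV}) we may assume that $x(\alpha_i)<0$ for $1\le i\le l$. The $X_t$ are then Bernstein's elements. By \cite[Section 3]{Lu}, the $X_tT_u$ ($u\in W_0$) form a basis of $\H$, and $T_iX_t-X_{s_its_i}T_i$ is a combination of the $X_{t'}$. We identify their span with $K[\Lambda]$. It follows that $K[\Lambda]$ is its own centralizer, and that its elements commuting with $T_i$ are $s_i$-invariant. Translations fix $x$ and $\delta$, so (\ref{COV}) shows that $\Theta_0(x)$ commutes with every $X_t$. Thus $\Theta_0(x)$ is a series $r\in K[\Lambda][[z^\delta]]$.

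\smallskip
{\it Step 2: a formula for $r$.} Choose $t_k\in\Lambda$ such that $\lambda_{t_k}$ tends to infinity in the direction of $x$. The elements $E_u=T_u^{ux}$ ($u\in W$) form a basis of $\H$. By (\ref{COC}), $E_{ut}=E_uX_t$, and $E_uT_{t_k}=T_{ut_k}$ for large $k$. Let $\ell_x(u)$ be the sum of the exponents in $E_u$. Then $\ell_x(ut)=\ell_x(u)+\ell_x(t)$, and $\ell_x(u)=\ell(ut_k)-\ell(t_k)$ for large $k$.

Call a series {\it negative} if it is $1$ plus a combination of translations with $\ell_x(t)<0$. Such series form a group. Each $\Xi_h$ is negative, since $s_\beta s_{\beta'}t_k>s_{\beta'}t_k>t_k$ for large $k$.

The $E_u$ are orthonormal for the form $(f,g)_x=\lim_k(fT_{t_k},gT_{t_k})$. Put
$$[f,g]=\sum_{t\in\Lambda}(fX_t^{-1},g)_x\;t\ .$$
One has $[f'f,g]=[f,f'^*g]$ and $[fX_t,g]=t\,[f,g]=[f,gX_t^{-1}]$.

Let $F=\Theta_-(x)$ and $F'=\Theta_-(-x)$. On a given $\gamma\in Q^+$, the form $tt_k\xi$ eventually has the sign of $x(\gamma)$, unless $\gamma$ is a multiple of $\delta$, where it is positive. Using (\ref{ZY}), we deduce that
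$$Y_{tt_k}T_{t_k}^{-1}\longrightarrow FX_t\ ,\qquad Z_{t_k}T_{t_k}^{-1}\longrightarrow\bar F'\,\varphi(\Theta_0(x))\ .$$
Since $\varphi(X_t)=X_t^{-1}$, the relations $(Y_{tt_k},Z_{t_k})=\delta_{t,1}$ give in the limit
\begin{equation}\label{WRON}
\bar r\cdot[F,\bar F']=1\ ,
\end{equation}
where $\bar r$ is obtained by applying the bar to the coefficients in $K$.

The first limit also shows that $F-1$ involves only $E_u$ with $\ell_x(u)<0$. The same statement for $-x$, after applying the bar, shows that $\bar F'-1$ involves only $E_u$ with $\ell_x(u)>0$. Hence $[F,\bar F']$ is negative, and so is $r$.

\smallskip
{\it Step 3: the case $l=1$.} Here $X_{t_h}=T_1T_0$. Put $y=t_h^{-1}$ and $p=z^{\delta_h}$. In the basis $(1,T_0)$ of $\H$ as a right $K[\Lambda]$-module, left multiplication is given by
$$T_1=\begin{pmatrix}a_1&y^{-1}\\ y&0\end{pmatrix},\qquad T_0=\begin{pmatrix}0&1\\1&a_0\end{pmatrix},$$
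and $[f,1]$ is the upper left entry of $f$. Therefore $[F,\bar F']$ is the limit of the upper left entry of $y^{2k}\varphi(Y_{(s_0s_1)^k})\,Y_{(s_1s_0)^k}$.

Read the indices of $T,a,b$ modulo $2$, and put $z_n=z^{\check\alpha_1}p^{n-1}$ for $n\in\Z$. The above product is that of the $T_n+v_n$ for $-2k<n\le2k$, where
$$v_n=\frac{z_n(b_n+a_nz_n)}{1-z_n^2}\ ,\qquad u_n:=a_n+v_n=\frac{a_n+b_nz_n}{1-z_n^2}\ .$$
For odd $n$, one has
$$y\,(T_n+v_n)(T_{n+1}+v_{n+1})=L_nL_{n+1}\ ,\qquad L_n=L_n(y;a,b)=\begin{pmatrix}1&u_n\\ yv_n&y\end{pmatrix}.$$
So $[F,\bar F']$ is the limit ${\cal W}_{a,b}(y)$ of the upper left entry of $L_{1-2k}\cdots L_{2k}$. This limit exists in $K[y][[z^{\check\alpha_0},z^{\check\alpha_1}]]$ for arbitrary $a,b$, because $u_n\to0$ as $n\to-\infty$ and $v_n\to0$ as $n\to+\infty$. It equals $1$ at $y=0$.

Let $g_n$ be the $2$-periodic solution of $g_{n+1}=b_n+py\,g_n$. Multiplying out, one checks that
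\begin{equation}\label{GAUGE}
L_n(y;a,b)\,\Gamma_{n+1}=\Gamma_n\,L_n(py;b,a)\ ,\qquad\Gamma_n=\begin{pmatrix}1&g_n\\ yg_{n+1}z_n&z_n/p\end{pmatrix},
\end{equation}
and that $\det\Gamma_n=D_{b_0,b_1}(py)\,z_n/p$. The first column of $\Gamma_n$ tends to $(1,0)$ as $n\to+\infty$. The first row of $\Gamma_n^{-1}$ tends to $(1,0)/D_{b_0,b_1}(py)$ as $n\to-\infty$. Hence
$${\cal W}_{a,b}(y)=D_{b_0,b_1}(py)\,{\cal W}_{b,a}(py)\ .$$
Iterating, we get $[F,\bar F']=\Xi_h^{-1}$. As $\Xi_h$ is invariant under the bar, (\ref{WRON}) gives $r=\Xi_h$.

\smallskip
{\it Step 4: the general case.} We compute modulo terms of a fixed, arbitrarily large height. Let $x^\circ\in V_0$, and apply (\ref{PROD}) to a generic point $x'$ close to $x^\circ$. By uniqueness, $\Theta_0(x^\circ)$ is the ordered product of the $\Theta_0(x'_\gamma)$ over the primitive roots with $x^\circ(\gamma)=0$. If $x^\circ$ lies on no mirror, only $\delta$ occurs. So $\Theta_0$ is locally constant, hence constant, on each open chamber of $V_0$.

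Now take $x^\circ$ in the interior of the facet of the chamber of $x$ lying on the mirror $h$ of $s_i$. Then $\beta=\alpha_i$. Since $\beta'$ is simple in $\Phi_h$, the element $T^{x'}_{s_{\beta'}}$ depends only on the sign of $x'(\beta')$ for $x'$ near $x^\circ$. For the negative sign it is conjugate to a generator with parameter $a'$, and for the positive sign it is the inverse of that element. We thus get a homomorphism $\iota$ from the Hecke algebra of $\Phi_h$ to $\H$, whose image is generated by $T_i$ and $X_{t_h}^{\pm1}$. As $s_\beta$ and $s_{\beta'}$ fix $x^\circ$, (\ref{COC}) shows that $\iota$ carries the Mikado braids of $\Phi_h$, hence its real factors, to the corresponding ones of $W$.

Write $r=\Xi_hP$. By (\ref{COV}), $\Theta_0(s_ix)=T_i^{-1}rT_i$. Factorizing $\Theta_0(x^\circ)$ with $x'_\delta$ on either side of $h$ gives
$$G_1\,\Xi_hP\,G_2=G_3\,T_i^{-1}\Xi_hP\,T_i\,G_4\ ,$$
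where the $G_j$ are products of real factors in the image of $\iota$. By Step 3 applied to $\Phi_h$, the same identity holds with $1$ in place of $P$. Let $P_n$ be the coefficient of $z^{n\delta}$ in $P$, and suppose that $P_0,\ldots,P_{n-1}$ commute with $T_i$. They then commute with the image of $\iota$, so they contribute equally to both sides. What remains in degree $n\delta$ is $P_n=T_i^{-1}P_nT_i$. By induction, $P$ commutes with $T_i$, and is therefore $s_i$-invariant.

Since $s_i$ permutes the other $\Xi_{h'}$, the series $r/\prod_h\Xi_h$ is invariant under every $s_i$, $1\le i\le l$. It is also negative. But the sum of $\ell_x$ over a $W_0$-orbit in $\Lambda$ is zero, so this series is $1$. \cqfd

\begin{example}{\rm
With equal parameters, in all affine types except $A_{2l}^{(2)}$, the theorem reads
$$R_\delta=\prod_h\prod_{n\ge1}\frac{(1-z^{n\delta_h}X_{t_h}^{-1})^2}{(1-q^2z^{n\delta_h}X_{t_h}^{-1})(1-q^{-2}z^{n\delta_h}X_{t_h}^{-1})}\ .$$
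In the simply laced case, $\chi(\bar X_{t_h}^{-1})=q^{2|\alpha|}$, where $\alpha$ is the positive root of $W_0$ with mirror $h$. Then $\chi(\bar R_\delta)$ is the known product for $\mathfrak m$, a form of Macdonald's constant term identity \cite{Ch2,Ma,MPW}.}
\end{example}

\section{Noncrystallographic groups}\label{NONCR}

For any Coxeter group, one may attach a scalar $z_\beta$ to each positive root and form the products $Y_{i_1}(z_{\beta_1})\cdots Y_{i_r}(z_{\beta_r})$. We exclude the pole $z_\beta=1$ and the degenerate value $z_\beta=0$, and we put $z_{-\beta}=z_\beta^{-1}$.

\begin{theorem}\label{H3}
Let $T_i^2=aT_i+1$ with $a\neq0$, over a field of characteristic zero. If $W$ has a parabolic subgroup of type $H_3$, no choice of the $z_\beta$ makes these products independent of the reduced word.
\end{theorem}

For a sequence $t=(t_i)$ indexed by $\Z/5\Z$, put ${\cal L}(t)=\sum_i(t_{i+1}-t_{i-1})/t_i$.

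\begin{lemma}\label{PENT}
Let $t_i\neq0$ and $t_i\neq t_{i+1}$ for all $i$, and put $p_i=t_{i-1}t_{i+1}$. If ${\cal L}(t)={\cal L}(p)=0$, then $t$ or $1/t$ satisfies, for some $B$, the pentagon recurrence
\begin{equation}\label{REC}
t_{i-1}t_{i+1}=B(B+t_i)\qquad(i\in\Z/5\Z)\ .
\end{equation}
\end{lemma}

\Proof Define $\lambda$ and $B$ by $t_1=\lambda t_2-B$, $t_4=\lambda t_3-B$, and put
$$m=t_2t_3,\quad s=t_2+t_3,\quad r=t_1t_4,\quad e=t_5,\quad f=r/e,\quad A=\lambda m-Bs\ .$$
Then $t_1t_3=A+Bt_2$, $t_2t_4=A+Bt_3$ and $r=\lambda A+B^2$. Multiplied by $mr/(t_2-t_3)$, ${\cal L}(t)$ and ${\cal L}(p)$ become
$${\cal L}_1=\lambda m(e+f)-Bm-r(s+B)\ ,\qquad{\cal L}_2=(m-A)e+(r-A)f-B(A+\lambda m)\ ,$$
and one has
$$B{\cal L}_1+e{\cal L}_2=(e+B-\lambda f)\,\big((m-A)e-mB\big)\ .$$
If the first factor vanishes, then $\lambda^2{\cal L}_1=(e-\lambda B)(e-t_1)(e-t_4)$, so $e=\lambda B$. This gives $r=B(B+e)$ and $A=B^2$, and the five relations (\ref{REC}) follow.

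The sequence $r/t$ also satisfies the hypotheses, with $(e,f,B,m,A)$ replaced by $(f,e,B,r^2/m,Ar/m)$. So if the lemma fails, then $(m-A)e=mB$ and $(r-A)f=rB$. Hence
$$0={\cal L}_2=B(m+r-A-\lambda m)\ ,\quad\hbox{where}\quad m+r-A-\lambda m=(t_1-t_2)(t_4-t_3)\neq0\ .$$
Thus $B=0$. But then $m=r=A=\lambda m$, a contradiction. \cqfd

\noindent{\it Proof of Theorem \ref{H3} --- \ } We may assume that $W$ is of type $H_3$. Suppose that a solution exists. A subsystem of rank two is the image of a standard one under an element $w$ minimal in its coset. The difference of the two sides of its Yang-Baxter equation is annihilated on the left by $Y_w$. Looking at terms of maximal length, we see that this difference is zero.

Put $k=a/2$, $d=1+k^2$, $\sigma_i=T_i-k$ and $\zeta=(1+z)/(1-z)$. Then $\sigma_i^2=d$ and $Y_i(z)=\sigma_i+k\zeta$. The element $\theta=\sigma_1\sigma_2+\sigma_2\sigma_1$ commutes with $\sigma_1$ and $\sigma_2$. In type $A_2$, the difference of the two sides is
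$$(\sigma_1-\sigma_2)\big(\theta+d+k^2(\zeta_1\zeta_2+\zeta_2\zeta_3-\zeta_1\zeta_3)\big)\ .$$
It vanishes for $\zeta_j=1$ by the braid relation. So $\zeta_1\zeta_2+\zeta_2\zeta_3-\zeta_1\zeta_3=1$, that is, $z_2=z_1z_3$.

The roots of $H_3$ are the edge vectors of an icosahedron. Its faces give the subsystems $A_2$, and the links of its vertices give the subsystems $I_2(5)$. By what precedes, $z_{v-v'}=t_v/t_{v'}$ for some nonvanishing function $t$ on the vertices, which takes distinct values at adjacent vertices. Since $v-v'=(-v')-(-v)$, the product $t_vt_{-v}$ is constant. Extending the field if necessary, we normalize it to $1$.

In type $I_2(5)$, number the roots $\beta_1,\beta_3,\beta_5,-\beta_2,-\beta_4$ from $1$ to $5$. They are the consecutive sides of a link. Put $S_j=\sum_i\zeta_i\zeta_{i+j}$, and let $e_4$ be the fourth elementary symmetric function of the $\zeta_i$. The difference of the two sides is
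$$(\sigma_1-\sigma_2)\big(\theta^2+d\theta-d^2-k^2(\theta+d)S_2+k^2dS_1+k^4e_4\big)\ .$$
The braid relation is the case $(S_1,S_2,e_4)=(1,-3,1)$, and the elements $\sigma_1-\sigma_2$ and $(\sigma_1-\sigma_2)\theta$ are linearly independent. Hence $S_2=-3$ and $d(S_1-1)+k^2(e_4-1)=0$. Also $\prod z_i=1$, which means that $1+S_1+S_2+e_4=0$. As $d\neq k^2$, we get $e_4=1$. After clearing denominators, the equations $e_4=1$ and $S_2=-3$ become
$$\sum_iz_i=\sum_iz_i^{-1}\ ,\qquad\sum_iz_iz_{i+2}=\sum_i(z_iz_{i+2})^{-1}\ .$$
These are the hypotheses of Lemma \ref{PENT} for the values of $t$ on the link.

Call a vertex {\it good} if the values on its link satisfy (\ref{REC}). By the lemma, $v$ or $-v$ is good for every $v$. Applying this to the three vertices of a face, we find two adjacent good vertices $v,v'$. The values on their links are of the form
$$(t_1,t_2,t_3,t_4,t_{v'})\qquad\hbox{and}\qquad(t_1,1/t_3,1/t_2,t_4,t_v)\ .$$
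For both sequences, the relations (\ref{REC}) with $i=2,3$ give the same constant $B=(t_1t_3-t_2t_4)/(t_2-t_3)$. Then $0\neq t_1t_4=B(B+t_{v'})=B(B+t_v)$. So $t_v=t_{v'}$, a contradiction. \cqfd

The obstruction appears only in rank three. Indeed, a solution of (\ref{REC}) with $t_i\ne0$ and $t_i\ne t_{i+1}$ satisfies $e=\lambda B$ and $e+B=\lambda f$, hence ${\cal L}_1={\cal L}_2=0$. The parameters $z_i=t_{i+1}/t_i$ therefore solve the Yang-Baxter equation of type $I_2(5)$.

\end{document}
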